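# Kinetic Minimum Spanning Trees in Minor-Free Graphs in Polylogarithmic Amortized Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic data structure for the minimum spanning forest of a graph whose edge weights are linear functions of time, and whose edges may be inserted and deleted. In planar graphs, and in every other proper minor-closed family, it uses $O(\log^9 n)$ amortized time per update and per change of the forest. It needs no embedding and no separators.

The best published bounds, by Agarwal, Eppstein, Guibas and Henzinger [FOCS 1998], are $\widetilde O(n^{1/2})$ time per change in these families, and $\widetilde O(n^{1/4})$ in planar graphs with a fixed edge set.

Much as Holm, Rotenberg and Thorup do for dynamic bridge-finding, we store only the nonempty parts of the table attached to a cluster, and collapse parts when clusters merge. We combine this with a tree contraction that is repaired lazily.

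For arbitrary graphs, we obtain a deterministic $\widetilde O(mn^{5/6})$ time algorithm for listing all parametric minimum spanning trees, improving on $O(mn\log n)$. The same structure maintains shortest path trees under linear arc lengths, in polylogarithmic amortized time per pivot in minor-free graphs.

## 1 Introduction

The cost of a connection in a network is seldom constant. It may drift with time, or depend on a parameter that trades one objective against another. The simplest model gives each edge $e$ a weight $w_e(t)=a_et+b_e$. As $t$ grows, the minimum spanning forest changes by *swaps*, in which one edge leaves and another enters. The *parametric* problem is to list all swaps. In the *kinetic* problem, $t$ is a clock that only moves forward, and edges may also be inserted and deleted.

In a graph with $n$ vertices and $m$ edges, the weights may cross $\Theta(m^2)$ times, but most crossings are irrelevant. Dey [6] proved that there are $O(mn^{1/3})$ swaps. Eppstein [8] showed that there can be $\Omega(m\log n)$, and $\Omega(n\log n)$ in planar graphs. An algorithm should therefore pay for swaps rather than for crossings.

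Fernández-Baca, Slutzki and Eppstein [11] solved the parametric problem in $O(mn\log n)$ time. Agarwal et al. [2] solved the kinetic problem in $O(n^{2/3}\log^{4/3}n)$ time per change. Their bound drops to $O(n^{1/2}\log^{3/2}n)$ in minor-closed families, and to $O(n^{1/4}\log^{3/2}n)$ in planar graphs without insertions and deletions. Randomization saves a fraction of a logarithmic factor in each case. See [8, 18] for recent accounts. Kinetic structures that keep the edges sorted, as used for moving points [20], handle each event quickly but have an event for every crossing.

For constant weights, polylogarithmic amortized update time has been known since Holm, de Lichtenberg and Thorup [14]. For linear weights it has remained open, even in planar graphs.

### 1.1 Our results

A graph has *minor density* at most $h\ge1$ if each of its simple minors with $N$ vertices has at most $hN$ edges. We can take $h=3$ for planar graphs, and $h=O(r\sqrt{\log r})$ for graphs without a $K_r$ minor [21]. For any graph we can take $h=\sqrt m$, since $\min\{m,N^2\}\le N\sqrt m$.

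We work in the real RAM, with simple graphs on a fixed set of $n$ vertices. An *update* inserts an edge, deletes an edge, or advances the clock to a given time. A weight function is changed by a deletion and an insertion. We assume general position: among the edges present, no two have the same weight function, and no three have the same weight at the same time.

**Theorem 1.** *There is a deterministic data structure that maintains the minimum spanning forest of a graph with linear edge weights. If the graph always has minor density at most $h$, then initialization, $u$ updates, and the $p$ swaps that occur as the clock advances take*
$$O\big(h\,(n+u+p)\log^9 n\big)$$
*time in total. The structure does not need to know $h$.*

**Corollary 2.** *In every proper minor-closed family, a kinetic minimum spanning forest can be maintained deterministically in $O(\log^9 n)$ amortized time per update and per swap, after $O(n\log^9n)$ time for initialization.*

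This settles the planar and minor-closed cases up to the exponent of the logarithm, which we have not optimized. For arbitrary graphs, Theorem 1 gives $\widetilde O(\sqrt m)$ amortized time per change. We do not obtain a polylogarithmic bound for them.

### 1.2 Applications

Theorem 1 gives faster deterministic algorithms for the parametric problem, with no assumption of general position.

**Corollary 3.** *The sequence of parametric minimum spanning trees of a connected graph can be computed deterministically in $O(n^{4/3}\log^9n)$ time in any proper minor-closed family, and in $O(mn^{5/6}\log^{10}n)$ time in general.*

Combining [2] with Dey's bound gives $\widetilde O(n^{19/12})$ for planar graphs, $\widetilde O(n^{11/6})$ for minor-closed families, and $\widetilde O(mn)$ in general. The new bounds carry over to minimizing a quasiconcave function of two linear costs over spanning trees, since an optimum is among the parametric minimum or maximum spanning trees (see [8]).

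Our structure also applies to shortest paths. Given a spanning arborescence rooted at $s$, let $d(v)$ be the length of its path to $v$. The *slack* of an arc $xy$ of length $\ell_{xy}$ is $d(x)+\ell_{xy}-d(y)$. When a slack is zero and decreasing, a *pivot* makes $xy$ the tree arc into $y$. In a generic instance, the pivots are exactly the changes of the shortest path tree.

**Theorem 4.** *Let $G$ be a simple digraph whose underlying graph has minor density at most $h$. Let its arc lengths be linear in $t$, with no negative cycle for $t\in[t_0,t_1]$. Given a spanning shortest path tree at time $t_0$, we can maintain one throughout $[t_0,t_1]$ deterministically in $O(h(n+p)\log^9n)$ time, where $p$ is the number of pivots.*

The classical pivoting algorithms [16, 22] may spend linear time on one pivot. Logarithmic time per pivot is known for special parametrizations of graphs embedded in a fixed surface [5, 10]. Theorem 4 allows arbitrary slopes and needs no embedding.

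### 1.3 Techniques

Holm, Rotenberg and Thorup [15] sped up bridge-finding by observing that the table stored with a cluster of a top tree [3] is mostly redundant. They break it into parts, keep only the nonempty parts for each boundary vertex, and let a merge collapse the parts that the parent cannot tell apart.

We treat a different table in a similar way. In Frederickson's ambivalent structures [13], the non-tree edges leaving a cluster are classified by the cluster at their other end. We keep only the nonempty classes, which we again call parts. Contracting clusters produces a minor, so each level has only $O(h)$ parts per cluster on average. Two obstacles remain.

First, a single cluster can have very many parts, so we cannot afford to split and remerge it at every swap. We therefore leave split clusters apart until their level becomes too large. Between two rebuilds of a level, each of its clusters is split at most once, and the density bound pays for all these splits together.

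Second, the boundary vertex through which an edge's tree path leaves a cluster depends on the rest of the tree. Like Frederickson, we keep an answer for both possibilities. The heaviest edge of one path may then have to be compared with many parts, and it changes with time. We make these comparisons against one shared lower envelope. A comparison that fails is set aside until it matters, and convexity ensures that it rarely fails again.

The other ingredients are known. We use rake and compress [17, 1], periodic rebuilding in the spirit of [14], and kinetic tournaments [4]. The potential in Section 3 is that of the "kinetic segment tree" from the programming-contest literature, usually attributed to Baitian Li. Related arguments for kinetic heaps appear in [12].

### 1.4 Article outline

Section 2 reduces the problem to five kinds of operations on a dynamic spanning tree. Section 3 analyzes kinetic tournaments under structural changes. Section 4 describes the contraction hierarchy. Section 5 adds the parts, and Section 6 uses them to detect swaps. Section 7 treats shortest path trees.

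## 2 Reduction to operations on dynamic trees

Add one vertex adjacent to all others. Give its edges distinct constant weights, treated symbolically as larger than every weight that occurs. The graph is now always connected, and its minimum spanning tree contains the minimum spanning forest of the input. The minor density grows by at most one. From now on, $n$ and $h$ refer to this graph.

Write $e\prec f$ if $e$ is lighter than $f$ immediately after the current time. For a spanning tree $T$, let $x\cdots y$ denote the tree path from $x$ to $y$. A non-tree edge $xy$ *covers* the edges of $x\cdots y$. A non-tree edge $f$ is *violated* if it covers an edge $e$ with $f\prec e$. The tree is minimum exactly when no edge is violated.

We maintain a connected graph and an arbitrary spanning tree $T$ under the following operations.

1. Add$(f)$ and Remove$(f)$. Insert or delete a non-tree edge.
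2. Swap$(e,f)$. Exchange the tree edge $e$ with a non-tree edge $f$ that covers it.
3. MaxCovered$(f)$. Return the heaviest edge covered by $f$.
4. MinCover$(e)$. Return the lightest edge that covers $e$.
5. FindViolation$(t)$. Advance the clock to the earliest time, at most $t$, at which some edge is violated, and return such an edge. If there is no such time, advance the clock to $t$ and return nil.

**Lemma 5.** *A minimum spanning tree can be maintained through $u$ updates and $p$ swaps using $O(u+p)$ of these operations.*

*Proof.* To insert $f$, call Add$(f)$, and swap $f$ with $e=\text{MaxCovered}(f)$ if $f\prec e$. To delete a tree edge $e$, swap it with MinCover$(e)$, which exists because of the added vertex, and then remove it. A non-tree edge is simply removed. These are the standard exchange rules.

To advance to time $t$, we call Swap$(\text{MaxCovered}(f),f)$ as long as FindViolation$(t)$ returns an edge $f$. It remains to check that each such call is a true swap.

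By general position, the orders just before and just after any moment differ by transpositions of disjoint adjacent pairs. Suppose $T$ is minimum for an order in which some of these pairs have been transposed. A violated edge $f$ must belong to a remaining pair $\{e,f\}$, and $e$ is then the heaviest edge it covers. The tree $T-e+f$ is minimum once this pair is transposed too. Thus different calls use disjoint pairs, and each contributes to the net change of the tree. ∎

**Lemma 6.** *If the graph always has minor density at most $h$, then initialization and any $q$ of the operations above can be performed deterministically in $O(h(n+q)\log^9n)$ time.*

Sections 3–6 prove Lemma 6. The results on minimum spanning trees follow from it.

*Proof of Theorem 1 and Corollary 2.* The initial graph has at most $hn$ edges. Compute its minimum spanning tree and apply Lemmas 5 and 6. In a proper minor-closed family, $h$ is a constant. ∎

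*Proof of Corollary 3.* Perturb the intercepts $b_e$ symbolically [7], so that the weight functions are distinct and no two crossings happen at the same time. Start the clock before the first crossing. By Dey's theorem [6], any subgraph with $m'$ edges has $O(m'n^{1/3})$ swaps. The first bound now follows from Theorem 1.

For the second bound we use sparsification [9, 11]. Split the edges into $\lceil m/n\rceil$ groups of at most $n$ edges, and place the groups at the leaves of a balanced binary tree. Let $E_\nu$ be the set of edges below node $\nu$. Working bottom-up, we compute the whole history of the minimum spanning forest of each $E_\nu$.

At a leaf, we apply Theorem 1 to the group. At an inner node, we apply it to the union of the current forests of the two children, which contains the forest of $E_\nu$. A swap at a child becomes $O(1)$ updates. Each instance has $O(n)$ edges at any time, so $h=O(\sqrt n)$, and it has $u+p=O(|E_\nu|n^{1/3})$. There are $O(m/n)$ nodes, and $\sum_\nu|E_\nu|=O(m\log n)$. Summing over the nodes gives the bound. ∎

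## 3 Kinetic tournaments

A *tournament* is a rooted forest whose leaves hold linear functions. Each inner node, or *gate*, has one or two children. It adds a fixed linear *offset* to the output of each child, selects one of the resulting inputs, and outputs it. Offsets are zero until Section 7. A gate is *correct* if its selected input is smallest immediately after the current time. Maxima are handled by negation.

Each gate has a fixed rank in $\{1,\dots,D\}$, and ranks strictly increase towards the roots. We change the forest by *rewriting* a set of gates that is closed under taking ancestors. These gates may be created, deleted, or given new children, and they then receive correct selections bottom-up. All our tournaments have size polynomial in $n$.

**Lemma 7.** *If $R$ gates are rewritten in total, counting the initial ones, then all gates can be kept correct with at most $RD$ flips. A flip changes one selection, affects only outputs on one path to a root, and takes $O(D\log n)$ time.*

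*Proof.* Call a gate *pending* if its unselected input has smaller slope than its selected input. Only a pending gate can become incorrect. We keep the pending gates in a priority queue, keyed by the time when their inputs meet, and flip each selection at that time. When no flip is due, all gates are correct.

Let $\Phi$ be the sum of $D+1-\operatorname{rank}(g)$ over all pending gates $g$. Rewriting a gate increases $\Phi$ by at most $D$.

After a flip at $g$, the gate $g$ is no longer pending. Its output has the same current value as before and a smaller slope. The same holds for each consecutive ancestor that selects the changed input, so none of these becomes pending. The first ancestor that does not select the changed input may become pending. Its output stays the same, and its rank exceeds that of $g$. Hence $\Phi$ drops by at least one. A flip updates at most $D$ queue entries. ∎

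## 4 A lazy contraction hierarchy

Define *capacities* $c_k=n(7/8)^k$, and let $L=O(\log n)$ be the largest $k$ with $c_k\ge1$. Note that $c_L<2$.

A *hierarchy* for $T$ consists of trees $T_0=T,T_1,\dots,T_L$. The vertices of $T_k$ are vertices of $T$. We call them *terminals* and denote their set by $Z_k$. The edges of $T_k$ are *segments*, and a segment $ab$ stands for the path $a\cdots b$.

*Round $k$* produces $T_{k+1}$ from $T_k$ by eliminating a set $I_k$ of pairwise non-adjacent terminals of degree one or two:

- A terminal $x$ with one segment $xy$ is *raked* into $y$. Both $x$ and $xy$ disappear.
- A terminal $x$ with two segments $ax$ and $xb$ is *compressed*. The three are replaced by a new segment $ab$.

The segments at $x$ are *consumed*. All other terminals and segments are copied to the next level and keep their identity.

**Blocks.** Delete from $T$ all edges that lie on segments of level $k$. The *block* $[z]$ of a terminal $z$ is the component containing $z$. The block $[\sigma]$ of a segment $\sigma$ is the union of the components containing its inner vertices, and may be empty. The blocks of a level partition the vertices, and each nonempty block induces a subtree of $T$. The *boundary vertices* are $\partial[z]=\{z\}$ and $\partial[ab]=\{a,b\}$.

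For $x\in I_k$, the *cluster* $C(x)$ consists of $[x]$ and the blocks of the segments at $x$. We also regard it as a set of vertices. The clusters of one round are disjoint.

Each block $A$ of level $k<L$ has a *parent* $A^\uparrow$ on level $k+1$ that contains it. The blocks of $C(x)$ have parent $[y]$ if $x$ is raked into $y$, and parent $[ab]$ if $x$ is compressed into $ab$. The parent of any other block is the block of the same terminal or segment.

**Lemma 8.** *Let $A$ and $B$ be distinct blocks of level $k<L$.*

*(a) For each $z\in\partial A^\uparrow$ there is $z'\in\partial A$ such that, for all $v\in A$, the path $v\cdots z$ consists of $v\cdots z'$ followed by at most one segment.*

*(b) If $A^\uparrow=B^\uparrow$, there are $z_A\in\partial A$ and $z_B\in\partial B$ such that, for all $v\in A$ and $w\in B$, the path $v\cdots w$ consists of $v\cdots z_A$, at most two segments, and $z_B\cdots w$.*

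*These segments do not depend on $v$ and $w$. They are consumed by the clusters containing $A$ or $B$, and can be found in constant time.*

*Proof.* (a) If $z\in\partial A$, take $z'=z$. Otherwise $A$ belongs to some cluster $C(x)$. Either $A=[x]$, or $x$ is compressed and $A$ is the block of its segment leading away from $z$. In both cases take $z'=x$ and the segment $xz$.

(b) If $A$ and $B$ belong to the same cluster $C(x)$, take $z_A=z_B=x$. Otherwise their common parent is the block of a terminal $y$, and $v\cdots w$ passes through $y$. Apply (a) to both blocks with $z=y$. ∎

**Cancelling an elimination.** Let $x\in I_r$, and suppose that no cluster of a later round meets $C(x)$. If $x$ is raked into $y$, then $y$ is never eliminated, because its cluster would contain $C(x)$. If $x$ is compressed into $ab$, then $ab$ is never consumed, so neither $a$ nor $b$ is ever eliminated.

In both cases we can remove $x$ from $I_r$ and put $x$ and its segments back on all levels above $r$. No other eliminated terminal gains or loses a segment, so the result is a hierarchy. On each level above $r$, the blocks of $C(x)$ are split off from the block that contained them. All other blocks and clusters are unchanged. This takes $O(L)$ time.

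**Exposing a vertex.** To *expose* $v$, follow parent pointers to find the clusters containing $v$. There is at most one per round. Cancel their eliminations, starting with the latest round. A later cluster that meets $C(x)$ contains all of $C(x)$, and hence $v$, so each cancellation is allowed when we reach it. Afterwards $v\in Z_L$, and each level has gained at most $L$ terminals.

**Changing the tree.** Suppose that $f$ covers $e$ and that the ends of both are exposed. Then $e$ is a segment on every level, and its block is empty. We replace it by $f$ on every level. No other block and no cluster changes.

**Rebuilding.** Each of the operations 1–4 exposes the at most four ends of its arguments, does its work, and then restores the invariant
$$|Z_k|\le c_k\qquad\text{for all }k.$$
If the invariant fails, let $k\ge1$ be the least index with $|Z_k|>c_k$. A *rebuild at $k$* recomputes rounds $k-1,\dots,L-1$.

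In a tree with at least two vertices, more than half of the vertices have degree at most two. Each round takes the larger color class among these in a proper 2-coloring, and so eliminates at least a quarter of the terminals. Since $|Z_{k-1}|\le c_{k-1}$, induction shows that after the rebuild
$$|Z_j|\le\max\{1,\tfrac67c_j\}\le c_j\qquad\text{for all }j\ge k. \tag{1}$$
Initialization computes all rounds in the same way. Between operations, level $L$ has a single block. During an operation, $|Z_j|\le c_j+4L$ for every $j$.

**Lemma 9.** *Over $q$ operations, the sum of $c_k$ over all rebuilds, where $k$ is the index of the rebuild, is $O(qL^2)$.*

*Proof.* Before a rebuild at $k$, at least $c_k/7$ terminals have been added to $Z_k$ since it was last computed. If $\frac67c_k\ge1$, this follows from (1). Otherwise $c_k<7/6$, and at least one terminal has been added. Each operation adds at most $4L$ terminals to each of $L$ levels. ∎

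## 5 A MinCover structure

For distinct blocks $A$ and $B$ of one level, the set of non-tree edges between them is called a *part* if it is nonempty. The blocks $A$ and $B$ are its *sides*. Contracting the nonempty blocks gives a minor, so level $k$ has at most $2h|Z_k|$ parts. The parts of level $0$ are the individual non-tree edges.

Let $P$ be a part of level $k<L$ with sides $A$ and $B$. If $A^\uparrow\ne B^\uparrow$, the part between these two blocks is the *parent* of $P$. Otherwise $P$ is *closed*. A part above level $0$ is the disjoint union of its children. Between operations, every non-tree edge lies in exactly one closed part.

**The data.** We keep the parts in a dictionary indexed by their sides, and each block lists its parts. We maintain

- $\min(P)$, the lightest edge of each part $P$;
- $\max(\sigma)$, the heaviest edge of each segment $\sigma$.

The maxima form a tournament with one gate for each compression, ranked by round.

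For the minima, let $H=\lceil2\log_2n\rceil$. Each part places its children in distinct leaves of a binary tree of height $H$, storing only the paths to occupied leaves. A counter and a stack of freed leaves provide unused positions. A gate at height $i$ in a part of level $k$ has rank $(k-1)H+i$. Thus both tournaments have ranks at most $D=LH=O(\log^2n)$.

**Attaching and detaching.** To *attach* a part, we either record that it is closed, or insert it in its parent. A missing parent is created and attached in turn. Parts of level $L$ have no parent. To *detach* a part, we do the reverse, and delete ancestors that become empty.

In both cases we rewrite one path of $H$ gates in each ancestor. We call the work at one part a *visit*. Attaching or detaching takes $O(L)$ visits.

Adding or removing a non-tree edge attaches or detaches a part of level $0$. Swap does one of each. A rebuild at $k$ discards the levels from $k$ upwards and builds them again one level at a time, using $O(1)$ visits per part. Discarding is charged to creation, so this costs $O(hc_k)$ visits.

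To cancel $x\in I_r$, we detach the parts of level $r$ that have a side in $C(x)$, change the hierarchy, and attach them again. Let $\deg(x)$ be their number. The cost is $O(L\deg(x))$ visits.

No other edge needs to move. An edge with no end in $C(x)$ keeps its sides on all levels. An edge with both ends in one block of level $r$ lies in no part from level $r$ upwards.

**Queries.** Once the ends of the argument are exposed, level $L$ has $O(L)$ terminals and $O(hL)$ parts. For MaxCovered$(f)$, we compare $\max(\sigma)$ over the segments on the path in $T_L$ between the ends of $f$. For MinCover$(e)$, the segment $e$ splits the nonempty blocks of level $L$ into two groups. We compare $\min(P)$ over the parts with one side in each group.

A single $\deg(x)$ may be large. The next lemma shows that the total is small.

**Lemma 10.** *Initialization and $q$ operations use $O(h(n+q)L^3)$ visits.*

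*Proof.* An *epoch* of round $r$ lasts from one computation of $I_r$ until the next, or until the end of the sequence. We first show that, summed over the terminals $x\in I_r$ cancelled during one epoch,
$$\sum_x\deg(x)\le4h(c_r+4L). \tag{2}$$

During the epoch, $Z_r$ only grows and the blocks of level $r$ are only split. Let $\mathcal B$ be the last partition of the epoch into nonempty blocks of level $r$. Then $|\mathcal B|\le2(c_r+4L)$. Let $G'$ be the graph at the start of the epoch.

An edge that enters the tree during the epoch has its ends exposed. They stay in $Z_r$, and hence in different blocks. So all tree edges inside a block of $\mathcal B$ belong to $G'$, and contracting these blocks gives a minor of $G'$. It follows that at most $h|\mathcal B|$ pairs of blocks of $\mathcal B$ are adjacent in $G'$.

When $x$ is cancelled, choose one edge from each of its $\deg(x)$ parts. Each chosen edge has an end in $C(x)$. It belongs to $G'$, because inserting it during the epoch would have exposed that end and cancelled $x$ earlier.

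Since $\mathcal B$ refines the partition at that moment, the chosen edges join distinct pairs of blocks of $\mathcal B$. In each pair, at least one block lies in $C(x)$. The clusters of round $r$ are disjoint and stay fixed until they are cancelled. Each pair is therefore chosen for at most two terminals $x$, which proves (2).

A rebuild at $k$ starts new epochs of the rounds $r\ge k-1$. We charge it for all cancellations in these epochs. By (2), its total charge is
$$O(hc_k)+\sum_{r\ge k-1}O\big(hL(c_r+L)\big)=O(hLc_k+hL^3).$$
Initialization is charged $O(hLn+hL^3)$ in the same way. There is at most one rebuild per operation, so Lemma 9 bounds the sum of the charges by $O(h(n+q)L^3)$. Edge changes add $O(L)$ visits per operation. ∎

**Analysis.** Put $W=h(n+q)\log^3n$. There are $O(W)$ visits. Each rewrites $O(\log n)$ gates and takes $O(\log^2n)$ time. The work on the hierarchy, the scans of level $L$, and the number of rewritten maximum gates are also $O(W)$. By Lemma 7 there are $O(W\log^3n)$ flips, each taking $O(\log^3n)$ time. The total is $O(W\log^6n)$.

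## 6 A FindViolation structure

A *test* is a pair $(P,\sigma)$ of a part and a segment. It *passes* if $\max(\sigma)\prec\min(P)$, and *fails* otherwise. Every part of level $k<L$ has at most four tests:

- If $P$ has a parent, then for each side $A$ and each $z\in\partial A^\uparrow$, we test $P$ against the segment given by Lemma 8(a), if there is one.
- If $P$ is closed, we test it against the segments given by Lemma 8(b).

These tests depend only on the sides of $P$ and the clusters containing them. They remain the same while $P$ stays attached.

A failing test need not indicate a violation, since the tree paths of the edges in $P$ may leave through the other boundary vertex. We therefore let each test be *marked* or *unmarked*. Tests are created unmarked when their part is attached. Before drawing any conclusion, we restore the following invariant.

> Every unmarked test passes.

A marked test may pass or fail, and we do not monitor it.

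**Flags and alarms.** For each part $P$, side $A$, and $z\in\partial A$, we keep a Boolean $\operatorname{flag}(P,A,z)$. On level $0$ all flags are false.

On higher levels, consider a child $P'$ of $P$, and let $A'$ be its side with parent $A$. Let $z'$ and $\sigma$ be given by Lemma 8(a) for $A'$ and $z$. The child *signals* if $\operatorname{flag}(P',A',z')$ is true, or if $\sigma$ exists and $(P',\sigma)$ is marked. We set $\operatorname{flag}(P,A,z)$ to true exactly when some child signals.

A closed part $P$ with sides $A$ and $B$ raises an *alarm* if one of its tests is marked, or if $\operatorname{flag}(P,A,z_A)$ or $\operatorname{flag}(P,B,z_B)$ is true. Here $z_A$ and $z_B$ are given by Lemma 8(b).

Each flag keeps a linked list of its signalling children, and we keep a list of all alarms. Maintaining these lists costs $O(1)$ per visit. Changing a mark affects only the ancestors of one part and costs $O(L)$.

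**Lemma 11.** *Suppose that level $L$ has a single block and every unmarked test passes. If there is no alarm, then no edge is violated. If there is an alarm, then in $O(L)$ time we can find a marked test $(P,\sigma)$ such that every edge of $P$ covers all of $\sigma$.*

*Proof.* For an edge of $P$ with end $v\in A$, call $v\cdots z$ its *tail* to $z$. We prove two statements by induction on the level.

1. If $\operatorname{flag}(P,A,z)$ is false, every edge of $P$ is heavier than all edges on its tail to $z$.
2. If it is true, following signalling children leads to a marked test $(Q,\sigma)$, where $Q\subseteq P$ and $\sigma$ lies on the tail to $z$ of every edge of $Q$.

On level $0$, tails are empty and flags are false. On a higher level, Lemma 8(a) splits the tail of each edge of a child $P'$ into its tail to $z'$ and at most one segment $\sigma$.

If $P'$ does not signal, induction gives statement 1 for the tail to $z'$. The test $(P',\sigma)$, if it exists, is unmarked and so passes, which gives statement 1 for $\sigma$. If $P'$ signals, then either $(P',\sigma)$ is marked or we descend into $P'$ by induction. This gives statement 2.

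Finally, every non-tree edge lies in a closed part. By Lemma 8(b), its tree path consists of its two tails and the segments tested by that part. Both claims follow. ∎

**Monitoring the tests.** For each segment $\sigma$, we maintain the lower envelope of the weight functions of the edges $\min(P)$, over all unmarked tests $(P,\sigma)$. The structure of Overmars and van Leeuwen [19] supports insertions and deletions of lines in $O(\log^2n)$ time, and binary search on the envelope in $O(\log n)$ time.

By binary search we find the first time, from the present onwards, at which $\max(\sigma)$ is not lighter than all these edges, together with a test that fails then. We put this event in the same priority queue as the flips. It is recomputed whenever the envelope or $\max(\sigma)$ changes. In particular, a change of $\max(\sigma)$ costs one search, however many tests involve $\sigma$.

**The operation.** FindViolation$(t)$ repeats the following steps.

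1. Perform all flips that are due at the current time.
2. While some unmarked test fails, mark it.
3. While there is an alarm, find a marked test $(P,\sigma)$ by Lemma 11. If it fails, return $\min(P)$. Otherwise unmark it.
4. If no event is scheduled at or before $t$, set the clock to $t$ and return nil. Otherwise move the clock to the next event.

An edge returned in step 3 covers $\max(\sigma)$ and is lighter than it, so it is violated. In step 4 there is no alarm, and every unmarked test keeps passing until the next event. By Lemma 11, the clock never moves past a violation.

**Lemma 12.** *Tests are marked and unmarked $O(W)$ times in total.*

*Proof.* Fix a test $(P,\sigma)$. The edge set of $\sigma$ is constant while the test exists. The edge set of $P$ is constant between consecutive visits to $P$.

In such a period, the test passes exactly when $e\prec f$ for all $e\in\sigma$ and $f\in P$. Two lines cross at most once, so each of these conditions holds on an interval of time. Their intersection is again an interval.

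We mark a test only when it fails and unmark it only when it passes. It is therefore marked at most twice in the period, once before this interval and once after it. Each visit starts a new period for at most four tests, and each unmarking follows a marking. ∎

**Analysis.** A visit causes $O(1)$ envelope updates. A flip changes $\min(P)$ for $O(L)$ parts or $\max(\sigma)$ for $O(L)$ segments, so it causes $O(L)$ envelope updates and searches. It still takes $O(\log^3n)$ time.

Each marking or unmarking takes $O(\log^2n)$ time, including the search in step 3. Every time at which the loop stops the clock, other than the first and last of a call, has a flip or a marking. The remaining cost is $O(\log n)$ per call.

Together with Section 5, the total time is
$$O(W\log^6n)=O\big(h(n+q)\log^9n\big).$$
This proves Lemma 6. ∎

## 7 Shortest path trees

For shortest paths we need no tests, and we use the offsets of Section 3 instead.

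*Proof of Theorem 4.* Build the hierarchy for the given tree, ignoring directions. Define a part for each *ordered* pair $(A,B)$ of distinct blocks that has a non-tree arc from $A$ to $B$. This at most doubles the counts in Section 5, so Lemma 10 still holds.

Let $\delta(x,y)=d(y)-d(x)$. This linear function is the signed sum of the arc lengths on $x\cdots y$, so it depends only on that path. Each segment stores $\delta$ between its ends, and a compression computes it in constant time.

Give each block $A$ a fixed *anchor* $\alpha_A\in\partial A$, keeping the same anchor when its terminal or segment is copied. The *value* of an arc $xy$ in the part $(A,B)$ is
$$\ell_{xy}+\delta(\alpha_A,x)-\delta(\alpha_B,y).$$
Passing from this part to its parent adds the same offset to all its values, namely
$$\delta(\alpha_{A^\uparrow},\alpha_A)-\delta(\alpha_{B^\uparrow},\alpha_B).$$
The two paths in this offset consist of $O(1)$ segments consumed by the clusters containing $A$ and $B$. The offset can thus be computed in constant time, and it stays fixed while the part is attached. The tournament of Section 5, with these offsets, maintains the minimum value in each part.

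If the part is closed, then $\alpha_{A^\uparrow}=\alpha_{B^\uparrow}$, and value plus offset equals $\ell_{xy}-\delta(x,y)$. This is the slack of $xy$. For each closed part, we schedule an event at the time when its current minimum slack is zero and decreasing. We update this event whenever the minimum changes.

At such an event before $t_1$, after performing all flips that are due, we pivot on the corresponding arc $xy$. The vertex $x$ is not a descendant of $y$, since otherwise $xy$ would close a cycle whose length is about to become negative. So $xy$ covers the tree arc into $y$, and the pivot is one Swap.

A pivot leaves all current distances unchanged. It lowers the slopes of some distances and raises none, so only finitely many pivots occur at one time. All slacks stay nonnegative, so the tree is always a shortest path tree. The analysis of Section 5 with $q=p$ gives the time bound. ∎

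## References

[1] U. A. Acar, G. E. Blelloch, R. Harper, J. L. Vittes, and S. L. M. Woo. Dynamizing static algorithms, with applications to dynamic trees and history independence. SODA 2004.

[2] P. K. Agarwal, D. Eppstein, L. J. Guibas, and M. R. Henzinger. Parametric and kinetic minimum spanning trees. FOCS 1998, 596–605.

[3] S. Alstrup, J. Holm, K. de Lichtenberg, and M. Thorup. Maintaining information in fully dynamic trees with top trees. *ACM Trans. Algorithms* 1(2), 2005.

[4] J. Basch, L. J. Guibas, and J. Hershberger. Data structures for mobile data. *J. Algorithms* 31(1), 1999.

[5] S. Cabello, E. W. Chambers, and J. Erickson. Multiple-source shortest paths in embedded graphs. *SIAM J. Comput.* 42(4), 2013.

[6] T. K. Dey. Improved bounds for planar $k$-sets and related problems. *Discrete Comput. Geom.* 19(3), 1998.

[7] H. Edelsbrunner and E. P. Mücke. Simulation of simplicity. *ACM Trans. Graphics* 9(1), 1990.

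[8] D. Eppstein. A stronger lower bound on parametric minimum spanning trees. arXiv:2105.05371, 2021.

[9] D. Eppstein, Z. Galil, G. F. Italiano, and A. Nissenzweig. Sparsification—a technique for speeding up dynamic graph algorithms. *J. ACM* 44(5), 1997.

[10] J. Erickson. Maximum flows and parametric shortest paths in planar graphs. SODA 2010.

[11] D. Fernández-Baca, G. Slutzki, and D. Eppstein. Using sparsification for parametric minimum spanning tree problems. *Nordic J. Computing* 3(4), 1996.

[12] G. D. da Fonseca and C. M. H. de Figueiredo. Kinetic heap-ordered trees: tight analysis and improved algorithms. *Inform. Process. Lett.* 85(3), 2003.

[13] G. N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. *SIAM J. Comput.* 26(2), 1997.

[14] J. Holm, K. de Lichtenberg, and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. *J. ACM* 48(4), 2001.

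[15] J. Holm, E. Rotenberg, and M. Thorup. Dynamic bridge-finding in $\widetilde O(\log^2n)$ amortized time. SODA 2018.

[16] R. M. Karp and J. B. Orlin. Parametric shortest path algorithms with an application to cyclic staffing. *Discrete Appl. Math.* 3(1), 1981.

[17] G. L. Miller and J. H. Reif. Parallel tree contraction and its application. FOCS 1985.

[18] L. Nemesch, S. Ruzika, C. Thielen, and A. Wittmann. A survey of exact and approximation algorithms for linear-parametric optimization problems. arXiv:2501.11544, 2025.

[19] M. H. Overmars and J. van Leeuwen. Maintenance of configurations in the plane. *J. Comput. System Sci.* 23(2), 1981.

[20] Z. Rahmati, M. A. Abam, V. King, S. Whitesides, and A. Zarei. A simple, faster method for kinetic proximity problems. arXiv:1311.2032, 2013.

[21] A. Thomason. An extremal function for contractions of graphs. *Math. Proc. Cambridge Philos. Soc.* 95(2), 1984.

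[22] N. E. Young, R. E. Tarjan, and J. B. Orlin. Faster parametric shortest path and minimum-balance algorithms. *Networks* 21(2), 1991.
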